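\documentclass[prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Exact quantum power distribution of a relativistic point mirror in $3+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the exact angular distribution, power, spectrum and particle count of the vacuum radiation from a point mirror in arbitrary relativistic motion in $3+1$ dimensions. The conjectured electrodynamic form, a power $\alpha^2/6\pi$ with a $\sin^2$ pattern, does not hold. Near perfect reflection the leading power is $(\alpha^2/3\pi)\ln(1/\kappa T)$ and the pattern is $\cos^2$, where $\alpha$ is the proper acceleration, $T$ its duration, and $1/\kappa$ the magnitude of the scattering length.
\end{abstract}

\maketitle

\section{Introduction}

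Moving mirrors in $1+1$ dimensions \cite{DeWitt,FD} have long been known to imitate point charges in $3+1$ dimensions. In 1982 Ford and Vilenkin \cite{FV} found that the vacuum force on a mirror has the Lorentz-Abraham-Dirac form. In 1995 Nikishov and Ritus \cite{NR} related the spectra of the two systems. In 2021 Zhakenuly, Temirkhan, Good and Chen \cite{ZTGC} identified the two-sided power of the $1+1$ mirror with Larmor's formula. They then proposed, as an explicit ansatz, that a perfect point mirror in $3+1$ dimensions obeys
\be
P=\frac{\alpha^2}{6\pi},\qquad \frac{dP^*}{d\Omega^*}=\frac{\alpha^2\sin^2\Theta^*}{16\pi^2},\label{ansatz}
\ee
where $\Theta^*$ is measured from the acceleration in the instantaneous rest frame. The $1+1$ theory has since advanced to an electron-mirror duality \cite{IGD} and to exact relativistic particle counts \cite{GIZ}. Those results do not test Eq.~(\ref{ansatz}) in $3+1$ dimensions, which is the setting of proposed experiments \cite{CM}.

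Direct calculations in $3+1$ dimensions have been restricted in the motion or in the coupling. Maghrebi, Golestanian and Kardar \cite{MGK} treated small displacements of extended bodies. Lin, Chou and Chen \cite{LCC} treated a relativistic plane mirror in the Born approximation. The closest work on our system is by Fosco, Junior and Oxman \cite{FJO}, who computed the effective action of a point mirror to second order in a nonrelativistic displacement. The closest work in method concerns a harmonic Unruh-DeWitt detector. Its flux is known analytically for uniform acceleration, from Lin and Hu \cite{LH} and Iso \emph{et al.} \cite{Iso}, and Lin \cite{Lin} computed it numerically for oscillatory motion by subtracting a uniformly accelerated reference worldline.

Here we solve the $3+1$ point mirror with no expansion in speed, displacement or reflectivity. The main results are the distribution, Eq.~(\ref{main}), the invariant power, Eq.~(\ref{Pstar}), and the radiated four-momentum, Eq.~(\ref{ptot}). Each is a finite, cutoff-free functional of the worldline, and to our knowledge each is new. They replace Eq.~(\ref{ansatz}), which we show fails at every reflectivity.

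The plan is the following. Sec.~\ref{sec:model} defines the mirror and solves the field equation. Sec.~\ref{sec:time} gives the angular distribution in time, and Sec.~\ref{sec:larmor} integrates it to a quantum Larmor formula. Sec.~\ref{sec:freq} gives the spectrum and particle count. Sec.~\ref{sec:kick} treats abrupt acceleration, the analog of beta decay. Secs.~\ref{sec:dis} and \ref{sec:conc} contain the discussion and conclusions. We set $\hbar=c=1$, use signature $(+,-,-,-)$, and write a dot for a proper-time derivative.

\section{Point mirror in $3+1$ dimensions}\label{sec:model}

A lossless, structureless point at rest can scatter a massless scalar field in only a one-parameter family of ways. Precisely, the self-adjoint extensions of $-\nabla^2$ on $C_0^\infty(\mathbb R^3\setminus\{0\})$ are given by \cite{BF,AGHH}
\be
\lim_{r\to0}\,(\partial_r-\kappa)(r\bar\phi)=0,\qquad -\infty<\kappa\le\infty,\label{bc}
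\ee
where $\bar\phi$ is the average of the field over a sphere of radius $r$. For $\kappa<0$ there is an eigenvalue $-\kappa^2$, so the field is unstable. The cross section is $4\pi/(\kappa^2+\omega^2)$, and $\kappa=\infty$ means that no mirror is present. At $\kappa=0$ the regular part of $\bar\phi$ vanishes at the point, and the cross section saturates the $s$-wave unitarity bound at all frequencies. This is the perfect mirror, the Dirichlet point of Ref.~\cite{FJO}. We take $0<\kappa<\infty$ and study $\kappa\to0$ as a limit.

For a moving mirror we impose Eq.~(\ref{bc}) in the instantaneous rest frame. The worldline $z(\tau)$ is any smooth timelike curve that is inertial outside $0<\tau<T$. We write
\be
U=\dot z,\qquad a=\ddot z,\qquad \alpha^2=-a\cdot a,\qquad \Gamma=\dot a-\alpha^2U .
\ee
The field is the free incoming field $\phi_0$ plus the retarded field of an induced scalar charge $4\pi Q(\tau)$,
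\be
\phi(x)=\phi_0(x)+\frac{Q(\tau_r)}{R},\qquad R=U(\tau_r)\cdot[x-z(\tau_r)],\label{field}
\ee
where $\tau_r$ is the retarded proper time.

To find $Q$, put $x=z(\tau)+re$ with $e\cdot U=0$ and $e^2=-1$. For $s=O(r)$,
\be
[x-z(\tau-s)]^2=s^2-r^2-rs^2\,e\cdot a+O(r^4).
\ee
This gives $\tau_r=\tau-r+O(r^2)$ and $R=r-\tfrac12r^2e\cdot a+O(r^3)$. The term $e\cdot a$ averages to zero, so $r\bar\phi=Q+r[\phi_0(z)-\dot Q]+O(r^2)$. The boundary condition therefore reads $\dot Q+\kappa Q=\phi_0(z(\tau))$. The solution that does not grow in the past is
\be
Q(\tau)=\int_0^\infty ds\,e^{-\kappa s}\,\phi_0\big(z(\tau-s)\big).\label{Q}
\ee
We take $\phi_0$ in the Minkowski vacuum, which makes the initial state the ground state of the field around the inertial mirror. This reduction to an ordinary differential equation parallels the one used for harmonic detectors \cite{LH}. The same exponential memory occurs for semitransparent mirrors in $1+1$ dimensions \cite{Nic}.

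\section{Angular distribution in time}\label{sec:time}

Fix a direction $\hat{\bm n}$, at angle $\theta$ to the velocity $\bm\beta$, and let $\ell=(1,\hat{\bm n})$. Radiation emitted at $\tau$ reaches infinity at $t-r=u(\tau)=\ell\cdot z(\tau)$. Define
\be
\rho=\dot u=\gamma(1-\beta\cos\theta),\qquad n=\frac{\ell}{\rho},\qquad
A=n\cdot a=\frac{\dot\rho}{\rho}=-\alpha\cos\Theta^*,\qquad B=n\cdot\dot a .
\ee
By Eq.~(\ref{field}), the radiation field $\Phi=\lim_{r\to\infty}r\phi$ is $\Phi=\Phi_0+Q/\rho$. It carries four-momentum $dp^\mu=\ell^\mu\langle(\partial_u\Phi)^2-(\partial_u\Phi_0)^2\rangle\,du\,d\Omega$. Now $\partial_u\Phi=\rho^{-2}(\partial_\tau-A)(\rho\Phi)$, and the rest-frame solid angle is $d\Omega^*=d\Omega/\rho^2$. Hence
\be
dp^\mu=n^\mu\,\frac{dP^*}{d\Omega^*}\,d\tau\,d\Omega^*,\qquad
\frac{dP^*}{d\Omega^*}=(\partial_\tau-A)(\partial_{\tau'}-A')\Delta(\tau,\tau')\Big|_{\tau'=\tau},\label{split}
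\ee
where $\Delta=\rho\rho'\langle\Phi\Phi'-\Phi_0\Phi_0'\rangle$ and primed quantities are evaluated at $\tau'$.

Let $s=\tau-\tau'$, and let $X=z(\tau)-z(\tau')$ be the chord of the worldline. The vacuum two-point function is $-1/[4\pi^2(x-x')^2]$ with $t\to t-i0$. Far away, $(x-z)^2=2r(u-\ell\cdot z)+O(1)$. The two correlators we need are thus
\begin{align}
4\pi^2\big\langle\phi_0(z(\tau))\,\phi_0(z(\tau'))\big\rangle&=-\frac1{(s-i0)^2}+K(\tau,\tau'),& K&=\frac1{s^2}-\frac1{X^2},\label{K}\\
8\pi^2\rho\,\big\langle\Phi_0(u(\tau))\,\phi_0(z(\tau'))\big\rangle&=-\frac1{s-i0}-h(\tau,\tau'),& h&=\frac1{n\cdot X}-\frac1s,\label{h}
\end{align}
with $n$ taken at $\tau$. The first splitting is familiar from detector response rates \cite{LS}. Both $K$ and $h$ are smooth, because
\be
\frac{X^2}{s^2}=1+\frac{\alpha^2s^2}{12}+O(s^3),\qquad \frac{n\cdot X}{s}=1-\frac{As}2+\frac{Bs^2}6+O(s^3)\label{taylor}
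\ee
are smooth positive functions.

The singular terms cancel from $\Delta$ on every worldline. To see this, write
\be
-\frac1{(s-i0)^2}=\int_0^\infty d\omega\,\omega\, e^{-i\omega s},\qquad \frac1{s-i0}=i\int_0^\infty d\omega\,e^{-i\omega s}.
\ee
Eq.~(\ref{Q}) multiplies $e^{-i\omega\tau}$ by $\hat\chi=1/(\kappa-i\omega)$. The singular parts of $\langle QQ'\rangle$ and of the two interference terms then add up to
\be
\frac1{4\pi^2}\int_0^\infty d\omega\,e^{-i\omega s}\left(\omega|\hat\chi|^2-\operatorname{Im}\hat\chi\right)=0,\label{optical}
\ee
which is the optical theorem. What remains is the smooth function
\be
4\pi^2\Delta(\tau,\tau')=M(\tau,\tau')-\tfrac12H(\tau,\tau')-\tfrac12H(\tau',\tau),
\ee
where
\be
M(\tau,\tau')=\int_{-\infty}^\tau\! d\sigma\int_{-\infty}^{\tau'}\! d\sigma'\,e^{-\kappa(\tau-\sigma+\tau'-\sigma')}K(\sigma,\sigma'),\qquad
H(\tau,\tau')=\int_{-\infty}^{\tau'}\! d\sigma\,e^{-\kappa(\tau'-\sigma)}h(\tau,\sigma).
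\ee

To carry out the derivatives in Eq.~(\ref{split}), introduce
\be
w(\tau,\tau')=-(\partial_\tau-A)h=\frac1{(n\cdot X)^2}-\frac1{s^2}-\frac As\label{w}
\ee
and the three memory integrals
\be
J=\int_0^\infty ds\,e^{-\kappa s}K(\tau,\tau-s),\qquad W=\int_0^\infty ds\,e^{-\kappa s}w(\tau,\tau-s),\qquad M=M(\tau,\tau).
\ee
They satisfy $\dot M+2\kappa M=2J$. Each operator $\partial-A$ acting on an exponentially weighted integral returns the integrand at the endpoint, minus $\kappa+A$ times the integral. The $M$ term therefore gives $K(\tau,\tau)-2(\kappa+A)J+(\kappa+A)^2M$, and the two $H$ terms together give $w(\tau,\tau)-(\kappa+A)W$. By Eq.~(\ref{taylor}), $K(\tau,\tau)=\alpha^2/12$ and $w(\tau,\tau)=3A^2/4-B/3$. The exact distribution is
\be
\boxed{\;\frac{dP^*}{d\Omega^*}=\frac1{4\pi^2}\left[\frac{\alpha^2}{12}+\frac{3A^2}4-\frac B3-(\kappa+A)(2J+W)+(\kappa+A)^2M\right].\;}\label{main}
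\ee
Per unit laboratory time of emission it becomes
\be
\frac{dP}{d\Omega}=\frac1{\gamma^4(1-\beta\cos\theta)^3}\,\frac{dP^*}{d\Omega^*}.\label{lab}
\ee

Eq.~(\ref{main}) is the $3+1$ counterpart of the Fulling-Davies flux \cite{FD}. Its local part contains the Schwarzian derivative, since $3A^2/4-B/3=A^2/4-\{u,\tau\}/3$. The kernels $K$ and $w$ are bounded, and for $s\ge0$ they vanish unless $0<\tau<T+s$. The flux is therefore zero before the acceleration starts and decays exponentially after it ends.

\section{Relativistic quantum Larmor formula}\label{sec:larmor}

Integrating Eq.~(\ref{main}) over the rest-frame sphere (see Appendix~\ref{app:ang}) gives the invariant power
\be
\boxed{\;P^*=\frac{\alpha^2M}{3\pi}-\frac{\kappa\dot M}{2\pi}+\frac1\pi\int_0^\infty ds\,e^{-\kappa s}\left[\frac{\alpha^2}{3s}-\frac{a\cdot X}{(X^2)^{3/2}}\,\frac{\sinh\zeta\cosh\zeta-\zeta}{\sinh^3\zeta}\right],\;}\label{Pstar}
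\ee
where $X=z(\tau)-z(\tau-s)$ and $\cosh\zeta=U\cdot X/\sqrt{X^2}$.

The rest-frame pattern is not forward-backward symmetric in general, so the radiation also carries momentum in that frame. Appendix~\ref{app:ang} shows that the total four-momentum is
\be
\boxed{\;p^\mu=\frac1\pi\int d\tau\left[\Big(\frac{\alpha^2}{12}-2\kappa J+\kappa^2M\Big)U^\mu-\frac M3\,\Gamma^\mu+2\int_0^\infty ds\,e^{-\kappa s}\,V^\mu\right],\;}\label{ptot}
\ee
with the smooth kernel
\be
V^\mu=\frac{X^\mu}{(X^2)^2}-\frac{U^\mu}{s^3}+\frac{a^\mu}{2s^2}-\frac{\Gamma^\mu}{6s}.\label{V}
\ee
These expressions become local in two limits, both derived in Appendix~\ref{app:lim} for a fixed worldline.

\subsubsection*{Perfect mirror}

Let $L=\ln(1/\kappa T)-\gamma_E$, where $\gamma_E$ is Euler's constant. As $\kappa\to0$,
\be
\frac{dP^*}{d\Omega^*}=\frac{L}{4\pi^2}\,\alpha^2\cos^2\Theta^*+O(1),\qquad
P^*=\frac{L}{3\pi}\,\alpha^2+O(1),\qquad
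p^\mu=\frac L{3\pi}\int d\tau\,\alpha^2U^\mu+O(1).\label{perfect}
\ee
The $O(1)$ terms are given in Eqs.~(\ref{finite1}) and (\ref{finite2}). In the laboratory, with $\bm\beta_t=d\bm\beta/dt$, Eq.~(\ref{lab}) gives
\be
\frac{dP}{d\Omega}=\frac L{4\pi^2}\,\frac{\left[\hat{\bm n}\cdot\bm\beta_t-\gamma^2(1-\beta\cos\theta)\,\bm\beta\cdot\bm\beta_t\right]^2}{\gamma^2(1-\beta\cos\theta)^5}+O(1).
\ee
The $\alpha^2$ scaling proposed in Ref.~\cite{ZTGC} thus holds at leading order for any speed. However, the coefficient is $L/3\pi$, and the rest-frame pattern peaks along the acceleration. For any accelerated worldline the energy diverges logarithmically as reflection becomes perfect.

The logarithm has a simple origin. Vacuum modes with frequencies below $1/T$ give the charge $q=4\pi Q$ a variance $4\int_0^{1/T}\omega\,d\omega/(\kappa^2+\omega^2)\simeq4L$. This charge is nearly constant during the acceleration, and a classical scalar charge radiates $q^2\alpha^2/12\pi$ \cite{RW}.

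\subsubsection*{Weak mirror}

As $\kappa\to\infty$ we find instead
\be
p^\mu=\frac1{60\pi\kappa^2}\int d\tau\left[\left(4\alpha^4-\Gamma\cdot\Gamma\right)U^\mu+2\,\frac{d\alpha^2}{d\tau}\,a^\mu\right]+O(\kappa^{-3}),\label{weak}
\ee
where $-\Gamma\cdot\Gamma\ge0$ is the squared jerk.

For a worldline of given shape, the ratio $p^0/\!\int\alpha^2dt$ depends only on $\kappa T$. By Eqs.~(\ref{perfect}) and (\ref{weak}), it runs from infinity to zero as the worldline is scaled up. No value of $\kappa$ gives $P=\alpha^2/6\pi$ for all motions.

\section{Angular distribution in frequency}\label{sec:freq}

Expand $\phi_0=\int\widetilde{dk}\,(c_ke^{-ik\cdot x}+\text{h.c.})$, with $k=\omega\ell$ and $\widetilde{dk}=\omega\,d\omega\,d\Omega/16\pi^3$. Eq.~(\ref{field}) gives $c^{\rm out}_k=c_k+4\pi i\int d\tau\,Q\,e^{ik\cdot z}$. By Eq.~(\ref{Q}), the coefficient of $c_{k'}^\dagger$, which is the beta Bogoliubov coefficient, equals $4\pi i\,b$, where
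\be
b(k,k')=\int_0^\infty ds\,e^{-\kappa s}\int d\tau\,e^{i\varphi},\qquad \varphi=k\cdot z(\tau)+k'\cdot z(\tau-s).\label{b}
\ee
The $\tau$ integral is defined with a smooth cutoff $\vartheta(\epsilon\tau)$, where $\vartheta(0)=1$ and $\epsilon\to0$. One integration by parts yields the radiation integral
\be
\frac{dI(\omega)}{d\Omega}=\frac{\omega^2}{16\pi^4}\int\omega'd\omega'd\Omega'\,|b|^2,\qquad
b=-i\int_0^\infty ds\,e^{-\kappa s}\int d\tau\,\frac{k\cdot a(\tau)+k'\cdot a(\tau-s)}{[k\cdot U(\tau)+k'\cdot U(\tau-s)]^2}\,e^{i\varphi},\label{spec}
\ee
where $I(\omega)$ is the energy per unit frequency. The derivative $\dot\varphi$ is bounded below by a positive multiple of $\omega+\omega'$, and all its derivatives are $O(\omega+\omega')$. Further integrations by parts therefore give
\be
b=O\big((\omega+\omega')^{-j}\big)\quad\text{for every } j\ge1,\label{bound}
\ee
uniformly in the cutoff. The energy and the particle number are both finite for $\kappa>0$.

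Eq.~(\ref{spec}) also implies that \emph{an accelerated point mirror sends strictly positive total energy in every direction}. Suppose the energy vanished along some $\hat{\bm n}$. By continuity $b(\omega\ell,k')=0$ for all $\omega$ and $k'=\omega'\ell'$. Letting $\omega\to0$ gives
\be
\int d\tau\,\frac{\ell'\cdot a}{(\ell'\cdot U)^2}\,e^{i\omega'\ell'\cdot z}=0\qquad\text{for all }\omega'>0\text{ and all }\ell' .
\ee
In the variable $\ell'\cdot z$, this is the Fourier transform of a real function of compact support, so that function is zero. Hence $\ell'\cdot a=0$ for every null $\ell'$, and $a\equiv0$.

The distribution in Eq.~(\ref{ansatz}) vanishes along the axis of any rectilinear motion. It is therefore excluded for every $\kappa$, whatever its normalization.

\subsubsection*{Total particles}

The count $N=16\pi^2\int\widetilde{dk}\,\widetilde{dk'}\,|b|^2$ can also be written on the worldline. Eq.~(\ref{bound}) lets us perform the momentum integrals before removing the cutoff. They produce the two correlators $\langle\phi_0\phi_0'\rangle$ and $\langle QQ'\rangle$, so
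\be
N=\lim_{\epsilon\to0}\frac1{\pi^2}\iint d\tau\,d\tau'\,\vartheta(\epsilon\tau)\vartheta(\epsilon\tau')\,[D(s)+K(\tau,\tau')]\,[D_\kappa(s)+M(\tau,\tau')],
\ee
where $D=-(s-i0)^{-2}$ and $D_\kappa=\int_0^\infty d\omega\,\omega e^{-i\omega s}/(\kappa^2+\omega^2)$.

The product $DD_\kappa$ has spectral density $O(\omega^3)$, so it contributes $O(\epsilon^2)$. The other three terms converge without the cutoff, because $D$, $D_\kappa$ and $K$ are $O(s^{-2})$ at large $s$, while the $\tau$ integrals of $K$ and $M$ at fixed $s$ are bounded. Convolution with $e^{-\kappa|s|}/2\kappa$ turns $D$ into $D_\kappa$, and it turns $\int d\tau K(\tau,\tau-s)$ into $\int d\tau M(\tau,\tau-s)$. The two cross terms are therefore equal, and
\be
N=\frac1{\pi^2}\iint d\tau\,d\tau'\,K(\tau,\tau')\left[2\operatorname{Re}D_\kappa(\tau-\tau')+M(\tau,\tau')\right].\label{N}
\ee

\section{Specialized case: abrupt acceleration}\label{sec:kick}

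Let a nearly perfect mirror start at rest and reach rapidity $\eta=\tanh^{-1}\beta$ in a short time $T$. We hold the velocity profile fixed as a function of $\tau/T$ and take $\kappa T\to0$. Write $\rho_f=\gamma(1-\beta\cos\theta)$ for the final Doppler factor. Appendix~\ref{app:kick} shows that, uniformly in the band $\kappa L\le\omega\le1/(TL)$,
\be
\frac{dI(\omega)}{d\Omega}=\frac1{4\pi^3}\left[\Big(\frac1{\rho_f}-1\Big)^2\ln\frac\omega\kappa+\frac2{\rho_f^2}\Big(1-\frac\eta{\sinh\eta}\Big)\ln\frac1{\omega T}\right]+O(1).\label{kickang}
\ee
The first term comes from incoming modes softer than the observed quantum, and has the pattern of classical scalar bremsstrahlung. The second comes from harder modes, and has the pattern of a sudden change of charge in the final rest frame.

The laboratory angular averages of $\rho_f^{-2}$ and $\rho_f^{-1}$ are $1$ and $\eta/\sinh\eta$. The two logarithms then have equal coefficients, and the frequency cancels:
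\be
I(\omega)=\frac2{\pi^2}\Big(1-\frac\eta{\sinh\eta}\Big)\ln\frac1{\kappa T}+O(1).\label{kick}
\ee
The ansatz gave $I=(\eta/\beta-1)/2\pi^2$ for this motion \cite{ZTGC}. The spectrum is indeed flat at leading order, although its angular pattern varies across the band. Its coefficient saturates at large rapidity, whereas the electrodynamic one grows linearly.

\section{Discussion}\label{sec:dis}

First, we state the range of validity. The field is scalar and the worldline is prescribed. The mirror obeys its static boundary condition in the rest frame, with no extra couplings to acceleration. Within this model Eqs.~(\ref{main}), (\ref{Pstar}), (\ref{ptot}), (\ref{spec}) and (\ref{N}) are exact. The limiting forms are not claimed to be uniform as $\gamma\to\infty$. The $1+1$ formula of Ref.~\cite{ZTGC} and the duality of Refs.~\cite{NR,IGD} are unaffected.

Second, the memory decays exponentially, so a long stretch of stationary motion reaches a steady state. For uniform acceleration, $X^2=(4/\alpha^2)\sinh^2(\alpha s/2)$ and $\zeta=\alpha s/2$. Then
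\be
M=\int_0^\infty ds\,e^{-\kappa s}\Big(\frac\alpha2\coth\frac{\alpha s}2-\frac1s\Big),\qquad P^*=\frac{\alpha^3}{6\pi\kappa}+O\Big(\alpha^2\ln\frac\alpha\kappa\Big)\quad(\kappa\ll\alpha).
\ee
The $3+1$ mirror thus radiates steadily, as the harmonic detector does \cite{LH,Iso} and the $1+1$ mirror does not. On a circle of radius $r_0$ we have $X^2=\gamma^2s^2-4r_0^2\sin^2(\gamma\beta s/2r_0)$, $X^0=\gamma s$, $a^0=0$ and $M=J/\kappa$. Eq.~(\ref{ptot}) then gives the exact synchrotron power
\be
\frac{dE}{dt}=\frac1\pi\int_0^\infty ds\,e^{-\kappa s}\left[\Big(\kappa+\frac4s\Big)\Big(\frac{\alpha^2}{12}-K\Big)+2sK^2+\frac{\alpha^2K}{3\kappa}\right].\label{circle}
\ee

Third, part of the analysis extends to other bodies. The cancellation in Eq.~(\ref{optical}) holds for any exponentially decaying response $Q=\int_0^\infty ds\,\chi(s)\phi_0(z(\tau-s))$ whose transform satisfies $\operatorname{Im}\hat\chi=\omega|\hat\chi|^2$. The steps of Sec.~\ref{sec:time} then give
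\be
4\pi^2\frac{dP^*}{d\Omega^*}=\iint d\mu(s)\,d\mu(s')\,K(\tau-s,\tau-s')+\int d\mu(s)\,w(\tau,\tau-s),
\ee
where the measure $\mu$ has an atom $\chi(0)$ at $s=0$ and density $d\chi/ds-A\chi$ for $s>0$. Taking $1/\hat\chi=\kappa-m\omega^2-i\omega$ with $m>0$ covers the harmonic detector of Refs.~\cite{LH,Lin}, coupled since the remote past, on a general worldline.

Giving the mirror a finite size does not restore the $\sin^2$ pattern. Take any lossless linear scalar scatterer that is invariant under rotations and reflections, and displace it by a small $\bm\xi(t)$ along a fixed axis. It emits pairs with amplitude $\tilde{\bm\xi}(\omega+\omega')\cdot\bm m(\bm k,\bm k')$, where the tilde denotes a Fourier transform and $\bm m$ is rotation covariant. Zero emission along the axis requires $\bm k\cdot\bm m=0$ at the driven frequencies. Bose symmetry then gives $\bm k'\cdot\bm m=0$. Reflection symmetry puts $\bm m$ in the plane of $\bm k$ and $\bm k'$, so $\bm m=0$ and the body does not radiate at this order.

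Fourth, Ref.~\cite{FJO} reports a finite coefficient for the perfect mirror, in disagreement with Eq.~(\ref{perfect}). Its Eq.~(31) is the integral $\int d\nu\,|\nu|^3/|\nu+\omega|$, which diverges logarithmically at $\nu=-\omega$. This is an infrared divergence, and local counterterms cannot remove it. Keeping their renormalized coupling $\lambda_r=-4\pi/\kappa$ finite changes the denominator to $\kappa+|\nu+\omega|$ and produces the logarithm found here.

\section{Conclusions}\label{sec:conc}

We have solved for the vacuum radiation of a relativistic point mirror in $3+1$ dimensions. The results are:
\begin{itemize}
\item The time-resolved distribution, invariant power, four-momentum, spectrum and particle count are given exactly for every $\kappa>0$ and every smooth acceleration of finite duration.
\item Near perfect reflection the power has Larmor's form with coefficient $\ln(1/\kappa T)/3\pi$, and the pattern is that of a scalar charge. A weak mirror obeys the different local law of Eq.~(\ref{weak}).
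\item An accelerated point mirror radiates in every direction, which rules out the electrodynamic distribution at any reflectivity.
\item Abrupt acceleration gives a flat leading spectrum whose coefficient saturates with rapidity.
\end{itemize}
For detection, the main consequence is that a nearly perfect point mirror in rectilinear motion is brightest along its axis, where Eq.~(\ref{ansatz}) predicts no signal. Recoil and the electromagnetic field remain to be treated.

\appendix

\section{Derivation of Eqs.~(\ref{Pstar}) and (\ref{ptot})}\label{app:ang}

A bar denotes the average over $d\Omega^*/4\pi$. From $\overline{n^\mu}=U^\mu$, $\overline{n^\mu n^\nu}=(4U^\mu U^\nu-g^{\mu\nu})/3$ and $U\cdot\dot a=\alpha^2$, together with the vanishing of odd moments of the spatial direction,
\be
\overline{n^\mu A}=-\frac{a^\mu}3,\qquad \overline{n^\mu A^2}=\frac{\alpha^2U^\mu}3,\qquad \overline{n^\mu(3A^2-B)}=\frac{\Gamma^\mu}3.\label{av1}
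\ee
In the rest frame $n\cdot X=\sqrt{X^2}(\cosh\zeta-\sinh\zeta\cos\psi)$, where $\psi$ is the angle to the spatial part of $X$. Integration over $\psi$ gives
\be
\overline{\frac1{(n\cdot X)^2}}=\frac1{X^2},\qquad
\overline{\frac{n^\mu}{(n\cdot X)^3}}=\frac{X^\mu}{(X^2)^2},\qquad
\overline{\frac A{(n\cdot X)^2}}=\frac{a\cdot X}{(X^2)^{3/2}}\frac{\sinh\zeta\cosh\zeta-\zeta}{\sinh^3\zeta}.\label{av2}
\ee

Contracting Eq.~(\ref{av1}) with $U$ shows that the three local terms of Eq.~(\ref{main}) average to zero. Also $\bar w=-K$, so $\overline W=-J$. Hence
\be
\pi P^*=\frac{\alpha^2M}3+\kappa(\kappa M-J)-\overline{AW}.
\ee
With $J-\kappa M=\dot M/2$ and Eq.~(\ref{av2}), this is Eq.~(\ref{Pstar}).

For the four-momentum, split the bracket of Eq.~(\ref{main}) into
\be
F_1=\frac{\alpha^2}{12}-2(\kappa+A)J+(\kappa+A)^2M,\qquad F_2=w(\tau,\tau)-(\kappa+A)W,
\ee
so that $\pi p^\mu=\int d\tau\,\overline{n^\mu(F_1+F_2)}$. By Eq.~(\ref{av1}),
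\be
\overline{n^\mu F_1}=\Big(\frac{\alpha^2}{12}-2\kappa J+\kappa^2M\Big)U^\mu+\frac13\big(\alpha^2MU^\mu+\dot Ma^\mu\big).
\ee
The last term equals $-M\Gamma^\mu/3$ plus the derivative of $Ma^\mu/3$.

For $F_2$ we use $n^\mu d\Omega^*=\ell^\mu\rho^{-3}d\Omega$ and work at fixed $\ell$. Differentiating the definition of $W$ gives the identity
\be
\frac{F_2}{\rho^3}=\frac d{d\tau}\Big(\frac W{\rho^3}\Big)-\frac1{\rho^3}\int_0^\infty ds\,e^{-\kappa s}\,(\partial_\tau-2A)w,
\ee
where $\partial_\tau$ acts on the first argument of $w$. The total derivative integrates to zero, because $W$ vanishes as $\tau\to\pm\infty$. Using $\dot A=B-A^2$ in Eq.~(\ref{w}),
\be
-(\partial_\tau-2A)w=\frac2{(n\cdot X)^3}-\frac2{s^3}-\frac{3A}{s^2}-\frac{3A^2-B}s .
\ee
By Eqs.~(\ref{av1}) and (\ref{av2}), the average of $n^\mu$ times this expression is $2V^\mu$. This proves Eq.~(\ref{ptot}).

\section{Limits of the power distribution}\label{app:lim}

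\subsubsection*{Small $\kappa$}

We use two elementary facts. The first is $\int_T^\infty e^{-\kappa s}ds/s=L+O(\kappa)$. The second is that dropping $e^{-\kappa s}$ from the integral of a bounded function that is $O(s^{-2})$ costs $O(\kappa L)$.

The reverse triangle inequality gives $X^2\ge s^2$, so $0\le K\le s^{-2}$. Also $w+A/s=O(s^{-2})$ at large $s$. At fixed $\tau$, up to errors $O(\kappa L)$, we therefore have $J=J_0$, $M=M_0$ and $W=W_0-AL$, where
\be
J_0=\int_0^\infty ds\,K,\qquad M_0=2\int_0^\tau d\sigma\,J_0(\sigma),\qquad W_0=\int_0^\infty ds\Big(w+\frac As\,\mathbf 1_{s>T}\Big).
\ee
Substitution in Eq.~(\ref{main}) gives
\be
4\pi^2\frac{dP^*}{d\Omega^*}=A^2\Big(L+M_0+\frac34\Big)+\frac{\alpha^2}{12}-\frac B3-A(2J_0+W_0)+O(\kappa L).\label{finite1}
\ee

For $p^\mu$ we must also control late times. Since $K$ is supported in $0<\tau<T+s$,
\be
\kappa\int d\tau\,M=\int d\tau\,J\le\int_0^\infty ds\,e^{-\kappa s}(T+s)\min(\sup K,s^{-2})=O(L).
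\ee
The terms $\kappa J$ and $\kappa^2M$ in Eq.~(\ref{ptot}) thus contribute $O(\kappa L)$. The kernel $V$ has the same support, and $X^\mu/(X^2)^2=O(s^{-3})$. Hence $\int d\tau\,|V^\mu+\Gamma^\mu\mathbf 1_{s>T}/6s|$ is bounded and $O(s^{-2})$. Finally $\int d\tau\,\Gamma^\mu=-\int d\tau\,\alpha^2U^\mu$. Together these give
\be
p^\mu=\frac1\pi\int d\tau\left[\Big(\frac L3+\frac1{12}\Big)\alpha^2U^\mu-\frac{M_0}3\Gamma^\mu+2\int_0^\infty ds\Big(V^\mu+\frac{\Gamma^\mu}{6s}\mathbf 1_{s>T}\Big)\right]+O(\kappa L).\label{finite2}
\ee

\subsubsection*{Large $\kappa$}

Put $y=\alpha^2$ and $\dot a^2=\dot a\cdot\dot a$. Differentiating $U\cdot a=0$ and $a\cdot a=-y$ gives $a\cdot\dot a=-\dot y/2$, $U\cdot\ddot a=3\dot y/2$, $a\cdot\ddot a=-\ddot y/2-\dot a^2$ and $U\cdot\dddot a=2\ddot y+\dot a^2$. Taylor expansion of the chord then yields
\begin{align}
\frac{X^2}{s^2}&=1+\frac{ys^2}{12}-\frac{\dot ys^3}{24}+\Big(\frac{\ddot y}{80}+\frac{\dot a^2}{360}\Big)s^4+O(s^5),\\
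\partial_\tau\partial_{\tau'}K\big|_{\tau'=\tau}&=\frac{\ddot y}{60}-\frac{\dot a^2}{180}+\frac{y^2}{72},\\
V&=\frac d{d\tau}\Big(\frac{yU}{12}-\frac{\dot a}{24}\Big)+s\left[\frac{\dddot a}{120}-\frac{y\dot a}{36}-\frac{\dot ya}{24}+\Big(\frac{y^2}{48}-\frac{\ddot y}{40}-\frac{\dot a^2}{180}\Big)U\right]+O(s^2).
\end{align}
The coefficient of $U^\mu$ in Eq.~(\ref{ptot}) is $\partial_\tau\partial_{\tau'}M(\tau,\tau')$ at $\tau'=\tau$. This equals $\kappa^{-2}\partial_\tau\partial_{\tau'}K+O(\kappa^{-3})$, and likewise $M=y/(12\kappa^2)+O(\kappa^{-3})$. The remainders decay exponentially for $\tau>T$, so they can be integrated.

The $\kappa^{-1}$ term of the integrand is a total derivative. The $\kappa^{-2}$ term is
\be
\Big(\frac{y^2}{12}-\frac{\dot a^2}{60}-\frac{\ddot y}{30}\Big)U+\frac d{d\tau}\Big(\frac{\ddot a}{60}-\frac{ya}{12}\Big).
\ee
Integrating $\ddot yU$ by parts and using $\dot a^2=\Gamma\cdot\Gamma+y^2$ gives Eq.~(\ref{weak}).

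\subsubsection*{Consistency checks}

The Bogoliubov coefficients provide two checks that do not use the subtraction of Sec.~\ref{sec:time}.

At large $\kappa$, Eq.~(\ref{b}) becomes $b=\kappa^{-1}\int d\tau\,e^{i(k+k')\cdot z}$. The momentum integrals then give
\be
p^\mu=-\frac{2i}{\pi^2\kappa^2}\iint d\tau\,d\tau'\,\frac{X^\mu}{(X^2)^3}\bigg|_{s\to s-i0}.
\ee
At fixed midpoint the integrand is odd in $s$, so the $s$ integral is $i\pi$ times the residue
\be
\frac{\dddot a}{1920}-\frac{y\dot a}{96}+\Big(\frac{y^2}{24}-\frac{\dot a^2}{120}-\frac{\ddot y}{160}\Big)U .
\ee
Integration by parts reproduces Eq.~(\ref{weak}), including its nonlinear terms.

For a small displacement $\bm\xi(t)$ and any $\kappa$, Eq.~(\ref{b}) gives
\be
b=-i\tilde{\bm\xi}(\omega+\omega')\cdot\Big(\frac{\bm k}{\kappa+i\omega'}+\frac{\bm k'}{\kappa-i\omega}\Big).
\ee
On a slow circle of angular frequency $\nu$, Eq.~(\ref{spec}) then yields
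\be
\frac{dE}{dt}=\frac{r_0^2\nu}{3\pi}\int_0^\nu d\omega\,\frac{\omega(\nu-\omega)^3}{\kappa^2+\omega^2}.\label{slow}
\ee
In the same limit $K=\tfrac13r_0^2\int_0^\nu d\omega\,(\nu-\omega)^3\cos\omega s$, and Eq.~(\ref{circle}) becomes
\be
\frac{dE}{dt}=\frac{r_0^2}{3\pi}\int_0^\nu d\omega\,(\nu-\omega)^3\left[\frac{\omega^2}{\kappa^2+\omega^2}+2\ln\Big(1+\frac{\omega^2}{\kappa^2}\Big)\right].
\ee
Integrating the logarithm by parts gives Eq.~(\ref{slow}).

\section{Derivation of Eq.~(\ref{kickang})}\label{app:kick}

Take $z(0)=0$ and let $U_f$ be the final four-velocity. Set $\omega_f=k\cdot U_f=\rho_f\omega$ and $\omega_f'=k'\cdot U_f=\rho_f'\omega'$. Write $b=\int d\tau\,e^{ik\cdot z}f$, where $\dot f+\kappa f=e^{ik'\cdot z}$ and $f(0)=1/(\kappa+i\omega')$. The two inertial legs can be integrated exactly:
\be
b=\frac{f(0)}{i(\omega+\omega')}+\int_0^Td\tau\,e^{ik\cdot z}f+\frac{e^{ik\cdot z(T)}}{\kappa-i\omega_f}\left[f(T)-\frac{e^{ik'\cdot z(T)}}{i(\omega_f+\omega_f')}\right].\label{legs}
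\ee
We need $\int\omega'd\omega'\,|\omega b|^2$ up to $O(1)$. All implied constants depend only on the velocity profile.

For $\omega'\le1/T$ we have $f=f(0)+O(T)$ on $[0,T]$. Eq.~(\ref{legs}) then gives
\be
\omega b=\frac{\omega\,G}{(\kappa-i\omega_f)(\kappa+i\omega')}+O\Big(T+\frac{\omega T}{\kappa+\omega'}\Big),\qquad
G=1-\frac{\omega_f+i\kappa}{\omega+\omega'}-\frac{\omega'-i\kappa}{\omega_f+\omega_f'}.
\ee
Since $G$ is bounded, the error changes the integral by $O(1+\omega TL)$, which is $O(1)$ in the stated band. The main term has two ranges.

For $\omega'\le\omega$, $G=(\omega_f+i\kappa)(1/\omega_f-1/\omega)+O(\omega'/\omega)$. This range contributes $(1/\rho_f-1)^2\ln(\omega/\kappa)+O(1)$.

For $\omega\le\omega'\le1/T$, $G=1-1/\rho_f'+O(\omega/\omega')$. Using $\kappa/\omega\le1/L$, this range contributes $\rho_f^{-2}(1-1/\rho_f')^2\ln(1/\omega T)+O(1)$.

For $\omega'\ge1/T$, write $f=e^{ik'\cdot z}/(\kappa+ik'\cdot U)+f_1$. After one integration by parts, the first term contributes $O(\omega'^{-2})$ to $b$. The remainder vanishes for $\tau<0$ and obeys
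\be
\dot f_1+\kappa f_1=-e^{ik'\cdot z}\,\frac d{d\tau}\frac1{\kappa+ik'\cdot U}.
\ee
Another integration by parts gives $f_1=O(1/T\omega'^2)$ on $[0,T]$, and $f_1=f_1(T)e^{-\kappa(\tau-T)}$ afterwards. Hence $\omega b=O(1/T\omega'^2)$, and this range contributes $O(1)$.

Finally, $\int d\Omega'(1-1/\rho_f')^2=8\pi(1-\eta/\sinh\eta)$. Inserting the three contributions in Eq.~(\ref{spec}) gives Eq.~(\ref{kickang}).

\end{document}
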